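\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathrm{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Minimal Penalties for Embedded Frequency Selection in ARMA Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The orders of an ARMA process are estimated by penalized Gaussian likelihood, without the classical requirement that the fitted roots stay away from the unit circle. Each surplus factor of order $(2,2)$ then selects one frequency among about $n$, and gains $\log n$ in log-likelihood. It is shown that the critical penalty for consistency is $\frac14\log n$ per parameter, exactly half of the BIC penalty. Hence BIC is strongly consistent and the Hannan--Quinn criterion is not. BIC remains consistent when the candidate orders go up to $(\log n)^a$ with $a<1$, and it fails for every $a>1$. The positive results hold for sub-Gaussian innovations, and the negative ones for every causal and invertible Gaussian ARMA process.
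\end{abstract}

\section{Introduction}

Autoregressive moving average (ARMA) models, popularized by Box and Jenkins \cite{BJ}, remain the standard description of a stationary time series. Their two orders are rarely known. They are usually chosen by fitting each candidate by Gaussian maximum likelihood and comparing the fits through an information criterion.

\subsection{Selecting the orders}

Given $n$ observations, the selected orders are
\begin{equation}\label{crit}
(\hat p,\hat q)\in\arg\max_{0\le p,q\le K_n}\Big\{\sup_{f\in\F_{p,q}}\ell_n(f)-\alpha_n\,(p+q)\Big\},
\end{equation}
where $\ell_n$ is the Gaussian log-likelihood, $\F_{p,q}$ is the set of ARMA$(p,q)$ spectral densities, $K_n$ is a cutoff and $\alpha_n\ge0$. BIC \cite{Sch} takes $\alpha_n=\frac12\log n$. The Hannan--Quinn criterion \cite{HQ} takes $\alpha_n=c\log\log n$ with $c>1$.

The reference result is due to Hannan \cite{H80}, see also \cite[Chapter 5]{HD}. It states that both criteria are strongly consistent, for a fixed cutoff, when the likelihood is maximized over a \emph{restricted} set in which the moving average roots stay at a prescribed distance from the unit circle. The limit laws of the likelihood ratio in \cite{Ver,DG} rest on restrictions of the same kind. For pure autoregressions, cutoffs $(\log n)^a$ are allowed for every $a$ \cite{ACH82}, and a modified selection rule that needs no cutoff is studied in \cite{Pot}. In other families, BIC is consistent without any cutoff for Markov chains \cite{CS}, and the minimal penalty has order $\log\log n$ for Markov chains with a cutoff \cite{vH} and for location mixtures with bounded parameters \cite{GvH}. Recent work on non-identifiable dependent models \cite{Men} treats mixtures of experts and smooth transition models.

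\subsection{ARMA models and frequency selection}

The restriction on the roots presupposes some knowledge of the true parameter, and it is not part of criterion \eqref{crit}. In an overfitted model, surplus autoregressive and moving average roots can nearly cancel anywhere, including next to the circle. Two earlier observations indicate that this matters:
\begin{itemize}
\item when an unrestricted ARMA$(1,1)$ model is fitted to white noise, the likelihood ratio diverges \cite{H82};
\item the maximum of the periodogram grows like $\log n$ \cite{ACH83}, so that counting the terms of a sinusoidal regression requires a logarithmic penalty \cite{Qui}.
\end{itemize}
A nearly cancelling complex pair of roots imitates a sinusoid. The unrestricted likelihood thus contains a hidden search over frequencies. The difficulty is to bound what else it can exploit, since roots may cluster and the fitted covariance matrix may be nearly singular. To our knowledge, it has remained open which penalties make \eqref{crit} consistent, and in particular whether BIC does.

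\subsection{Contribution}

We answer this question with an idea that Gey and Mary-Huard \cite{GM} used for classification trees. They split the set of all trees into small classes, each indexed by a configuration and a list of variables. A weighted union bound over the classes, in the manner of \cite{BBM}, then shows that every variable chosen during training costs the logarithm of the number of candidates. Here the configuration records which roots are real and which are close to the circle, and the list records where they lie. A complex pair close to the circle has about $n$ distinguishable locations, and any other root has at most about $\log n$. This count yields the exact leading term of the likelihood ratio, hence the critical penalty. We also exhibit a second kind of overfitting, nearly quadratic in the order, which limits the cutoff to about $\log n$.

Section \ref{sec:context} fixes the setting. The results are stated in Section \ref{sec:results}, discussed in Section \ref{sec:disc} and proved in Section \ref{sec:proofs}.

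\section{Context}\label{sec:context}

\subsection{ARMA framework}

The data $X=(X_0,\dots,X_{n-1})$ come from the stationary solution of
\[
\sum_i a_{*,i}X_{t-i}=\sum_i b_{*,i}\,\eps_{t-i}.
\]
The real polynomials $a_*$ and $b_*$ are coprime, have degrees exactly $p_*$ and $q_*$, equal $1$ at the origin, and have no zero in the closed unit disc. The innovations have variance $\sigma_*^2>0$, and $f_*=\sigma_*^2|b_*/a_*|^2$.

The model $\F_{p,q}$ consists of all functions $\sigma^2|b/a|^2$ on the unit circle, where $\sigma>0$, the real polynomials $a,b$ have degrees at most $p,q$ and equal $1$ at the origin, and $a$ does not vanish on the circle. Integrals and measures on the circle refer to $d\omega/2\pi$. Let $T_n(f)$ be the $n\times n$ matrix with entries $\int e^{i(s-t)\omega}f$, and put
\[
\ell_n(f)=-\tfrac12\log\det T_n(f)-\tfrac12X^\top T_n(f)^{-1}X,
\qquad
L_n(p,q)=\sup_{f\in\F_{p,q}}\ell_n(f)-\ell_n(f_*).
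\]
Two integers are attached to each pair $(p,q)$:
\[
r=\min(p-p_*,\,q-q_*),\qquad k=p+q+p_*+q_*+1 .
\]
The model contains $f_*$ when $r\ge0$, and $r$ is then the largest degree of a cancelling factor.

\subsection{Innovation assumptions}

\begin{description}
\item[IA(1)] The $\eps_t$ are i.i.d.\ and centered, and $\E e^{c\eps_0^2}<\infty$ for some $c>0$.
\item[IA(2)] The $\eps_t$ are i.i.d., centered and Gaussian.
\end{description}
Upper bounds are proved under \textbf{IA(1)}. Lower bounds are proved under \textbf{IA(2)}, so they are not caused by a misspecified likelihood.

\subsection{Rational filters, classes of rational filters}

A real sequence $(g_t)_{t\ge0}$ is identified with the series $g(z)=\sum g_tz^t$. We write $\|g\|$ for its $\ell^2$ norm, $\langle g,v\rangle_n=\sum_{t<n}g_tv_t$ and $\|g\|_n^2=\langle g,g\rangle_n$. Let $\lambda=(\lambda_1,\dots,\lambda_k)$ be a family of points of the open unit disc, stable under conjugation, with repetitions and zeros allowed. Define
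\[
V_\lambda=\Big\{\frac{u(z)}{\prod_i(1-\lambda_iz)}:\ u\text{ a real polynomial of degree}<k\Big\}.
\]
Fix $\rho_0<1$ bounding the moduli of the inverse roots of $a_*b_*$, and let $\rho_1=(1+\rho_0)/2$. A nonreal conjugate pair in $\lambda$ is \emph{resonant} if its modulus exceeds $\rho_1$. Let $\V_j$ be the union of the classes $V_\lambda\times V_\lambda$ over all $\lambda$ with at most $j$ resonant pairs. The size of a pair $\theta=(g,v)$ is measured by
\[
|\theta|_N=\sqrt N\,\|g\|_N+\|v\|_N .
\]

\section{Results}\label{sec:results}

\subsection{Likelihood bounds}

We begin with a bound that is uniform over the candidate orders.

\begin{proposition}\label{upper}
Under \textbf{IA(1)}, there exist constants $\kappa,C>0$, depending on the law of the process, such that almost surely, for all large $n$ and all $(p,q)$ with $k\le\kappa\log n/\log\log n$,
\[
L_n(p,q)\le
\begin{cases}
\lfloor r/2\rfloor\log n+Ck^2\log\log n&\text{if }r\ge0,\\
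-n^{1/5}&\text{if }r<0.
\end{cases}
\]
\end{proposition}

Both terms of the first bound correspond to an actual way of overfitting.

\begin{proposition}\label{lower}
Assume \textbf{IA(2)}.
\begin{enumerate}
\item[(i)] For fixed $(p,q)$ with $r\ge0$, almost surely
\[
L_n(p,q)=\lfloor r/2\rfloor\log n+O(\log\log n).
\]
\item[(ii)] Let $W=W_n\le\sqrt n$ be integers with $W/(\log^9W\,\log n)\to\infty$. For some $c>0$, with probability tending to one,
\[
L_n(p_*+W,q_*+W)\ge c\,W^2/\log^9W .
\]
\end{enumerate}
\end{proposition}

These bounds determine the behavior of criterion \eqref{crit}.

\begin{proposition}\label{select}
Suppose that $K_n\ge\max(p_*,q_*)$ for all large $n$.
\begin{enumerate}
\item[(i)] Assume \textbf{IA(1)}. If $\liminf\alpha_n/\log n>1/4$, $\alpha_n=o(n^{1/5})$ and $K_n=o(\log n/\log\log n)$, then almost surely $(\hat p,\hat q)=(p_*,q_*)$ for all large $n$.
\item[(ii)] Assume \textbf{IA(2)}. If $\limsup\alpha_n/\log n<1/4$ and $K_n\ge\max(p_*,q_*)+2$ eventually, then almost surely $(\hat p,\hat q)\ne(p_*,q_*)$ for all large $n$.
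\item[(iii)] Assume \textbf{IA(2)}. If $\alpha_n=O(\log n)$ and $K_n\ge\log n\,(\log\log n)^{10}$, then $\Pb\{(\hat p,\hat q)=(p_*,q_*)\}\to0$.
\end{enumerate}
\end{proposition}

\paragraph{Frequency selection} The coefficient $\lfloor r/2\rfloor$ is the number of resonant pairs that a competitive fit can have. Each pair uses four parameters and gains $\log n$, which explains the constant $1/4$. When $r\le1$ no frequency can be selected, and the likelihood ratio is $O(\log\log n)$.

\paragraph{Cutoff} With many roots, a fit can remove a narrow band from the spectrum and reproduce the data in that band with slightly fewer sinusoids than the band has dimensions. The remaining directions receive an exponentially small variance. The resulting gain is nearly quadratic in the order, and a penalty linear in the order cannot absorb it.

\subsection{Illustration on the usual criteria}

The table summarizes Proposition \ref{select} for a Gaussian process. A fixed cutoff is understood to be at least $\max(p_*,q_*)+2$.

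\begin{center}
\begin{tabular}{lll}
\hline
$\alpha_n$ & $K_n$ fixed, or $(\log n)^a$, $0<a<1$ & $K_n\ge(\log n)^a$, $a>1$\\
\hline
Hannan--Quinn & inconsistent & inconsistent\\
$c\log n$, $c<1/4$ & inconsistent & inconsistent\\
$c\log n$, $c>1/4$ (e.g.\ BIC) & strongly consistent & inconsistent\\
\hline
\end{tabular}
\end{center}

\section{Discussion}\label{sec:disc}

Proposition \ref{select} shows that the restriction on the roots in \cite{H80} can be dropped for BIC and is indispensable for the Hannan--Quinn criterion. It also separates ARMA models from the families studied in \cite{CS,vH,GvH}: the minimal penalty has order $\log n$, and BIC needs a cutoff far below the sample size. As for trees \cite{GM}, the coefficient of a linear penalty has to pay for a selection step that the parameter count does not show. In the present problem this price is the leading term, and its constant can be computed.

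The statements concern the global maximum of the likelihood. A local optimizer, or one that discards roots close to the circle, may miss the fits built for Proposition \ref{lower}. Some cases are not decided here. These are the boundary $\alpha_n\sim\frac14\log n$, the cutoffs between those of parts (i) and (iii), and true moving average roots on the circle. Moreover, \textbf{IA(1)} is stronger than the moment conditions of the restricted theory \cite{H80,HD}.

\section{Proofs}\label{sec:proofs}

By scaling we take $\sigma_*=1$. The letters $C,c$ denote positive constants that depend only on the law of the process and may change from line to line. Sample sizes are assumed large enough.

\subsection{Preliminary results}

We use the following standard facts on model spaces \cite{GMR}. The space $V_\lambda$ has dimension $k$ and is stable under the shift $(g_t)\mapsto(g_{t+1})$. The orthogonal projection on $V_\lambda$ is $P_\lambda=I-M_\lambda M_\lambda^*$, where $M_\lambda$ is multiplication by
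\[
B_\lambda(z)=\prod_i\frac{z-\lambda_i}{1-\bar\lambda_iz}.
\]
Part (b) of the first lemma is an inequality of Tur\'an type.

\begin{lemma}\label{space}
Let $g\in V_\lambda$.
\begin{enumerate}
\item[(a)] For all $t$, $|g_t|\le\sqrt{k/(t+1)}\,\|g\|$.
\item[(b)] Let $N\ge100k$, $\rho=1-8k/N$ and $g^\rho(z)=g(\rho z)$. Then $g^\rho\in V_{\rho\lambda}$ and, for $n\ge N/2$,
\[
e^{-9k}\|g\|_N\le\|g^\rho\|\le2\|g\|_n .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The largest value of $|g_t|$ on the unit ball of $V_\lambda$ is $\|P_\lambda z^t\|$. It is nonincreasing in $t$ by shift stability, and $\sum_t\|P_\lambda z^t\|^2=k$.

(b) The first inequality follows from $\rho^{-N}\le e^{9k}$. Write $g^\rho=u/\prod(1-\rho\lambda_iz)$, and let $\tilde g$ have the same denominator and the numerator $z^{k-1}u(1/z)$. Then $\|\tilde g\|=\|g^\rho\|$ and $g^\rho(z)=z^{-1}B_{\rho\lambda}(z)\tilde g(1/z)$. On the circle of radius $x=\rho^{-1/2}$, each factor of $B_{\rho\lambda}$ has modulus at most $(x-\rho)/(1-\rho x)=x+1+1/x\le4$. Integrating on this circle gives $\sum_t(g^\rho_t)^2\rho^{-t}\le16^k\|g^\rho\|^2$. Therefore
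\[
\sum_{t\ge n}(g_t^\rho)^2\le e^{-4k}16^k\|g^\rho\|^2\le\tfrac12\|g^\rho\|^2,
\]
and $\|g^\rho\|^2\le2\|g^\rho\|_n^2\le2\|g\|_n^2$.
\end{proof}

The next lemma counts the classes. It plays the role of the count of trees in \cite{GM}.

\begin{lemma}\label{count}
Let $N\ge100k$, $x>0$ and $0<\eta\le1$. The set $\{\theta\in\V_j:|\theta|_N\le x\}$ can be split into at most
\[
N^j\,(e^k\log N/\eta)^{Ck}
\]
parts of diameter at most $\eta x$ for $|\cdot|_N$.
\end{lemma}

\begin{proof}
Take $x=1$ by homogeneity, $\rho$ as above, and $0<\tau\le1/2$. For $0\le i\le\log_2N$, cut the annulus $2^{-i-1}<1-|z|\le2^{-i}$ by a square grid of side $\tau2^{-i-2}$. Two points of one box satisfy $|z-z'|\le\tau(1-|z|)$. The boxes cover $\{|z|\le\rho\}$. There are at most $CN/\tau^2$ of them, of which at most $C\log N/\tau^2$ meet the real axis or the disc of radius $\rho_1$.

The \emph{configuration} of $\lambda$ consists of its numbers of real points and of resonant pairs. Its \emph{list} consists of the boxes of the points $\rho\lambda_i$ with nonnegative imaginary part, the real points coming first and the resonant ones last. There are at most $(k+1)^2N^j(C\log N/\tau^2)^k$ choices of a configuration and a list. Fix one family $\lambda'$ for each choice that occurs.

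On the unit circle, the factor of $B_\lambda$ with zero $\mu$ equals $z\,\overline{(1-\bar\mu z)}/(1-\bar\mu z)$. It changes by at most $C\tau$ when $\mu$ moves within a box. If $\lambda$ has the configuration and the list of $\lambda'$, it follows that
\[
\|P_{\rho\lambda}-P_{\rho\lambda'}\|\le2\sup_{|z|=1}|B_{\rho\lambda}-B_{\rho\lambda'}|\le Ck\tau .
\]
By Lemma \ref{space}(b), $(\sqrt Ng^\rho,v^\rho)$ is then within $Ck\tau$ of the ball of radius $2$ in the $2k$-dimensional space $V_{\rho\lambda'}^2$. This ball is covered by $(C/\tau)^{2k}$ sets of diameter $\tau$. Applying Lemma \ref{space}(b) to the approximations, or simply using $\rho^{-N}\le e^{9k}$, we obtain parts of diameter at most $Cke^{9k}\tau$ for $|\cdot|_N$. Take $\tau=\eta e^{-Ck}$.
\end{proof}

A Toeplitz matrix with a rational symbol is a circulant up to a perturbation of small rank. This is known in numerical analysis \cite{OT}, and we need it in the following form.

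\begin{lemma}\label{circ}
Let $g\in V_\lambda$, and let $G=(g_{s-t})_{0\le s,t<n}$, with $g_t=0$ for $t<0$. For every $x\ge0$, the number of singular values of $G$ in $[0,x]$ differs from $n\,\mathrm{mes}\{|g|\le x\}$ by at most $k$. The number of eigenvalues of $T_n(|g|^2)$ in $[0,x^2]$ differs from the same quantity by at most $2k$.
\end{lemma}

\begin{proof}
For real $\omega$, the matrix with entries $\sum_{l\ge0}g_{s-t+ln}e^{il\omega}$ has the orthogonal eigenvectors $(\zeta^{-t})_t$, where $\zeta^n=e^{i\omega}$, with eigenvalues $g(\zeta)$. The columns of its difference with $G$ are truncations of combinations of shifts of $g$. This difference thus has rank at most $k$, so it changes the counting function of the singular values by at most $k$. Average over $\omega$. For the last claim, $T_n(|g|^2)=GG^\top+\Gamma\Gamma^\top$, where $\Gamma=(g_{s+u})_{0\le s<n,\,u\ge1}$ has rank at most $k$.
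\end{proof}

In the last two lemmas, $h=ab_*/(ba_*)$, where $a,b$ are real polynomials of degrees at most $p,q$ that equal $1$ at the origin and have no zero in the closed disc. The family $\lambda$ is defined by $ba_*=\prod_{i\le k}(1-\lambda_iz)$. Then $h-1\in V_\lambda$.

\begin{lemma}\label{log}
\begin{enumerate}
\item[(a)] One has $\|\log h\|^2\le Ck^2\int\min(1,|h-1|^2)$.
\item[(b)] If $N\|\log h\|^2\le x$ with $x\ge e^2$, then $\sqrt N\|h-1\|_N\le x^{Ck}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\log h=u+i\tilde u$. Both parts vanish at the origin, so $\int u^2=\int\tilde u^2=\frac12\|\log h\|^2$. Each linear factor of $h$ has argument in $(-\pi/2,\pi/2)$, so $|\tilde u|\le2k$. By the theorem of M.~Riesz, harmonic conjugation has norm at most $C\beta$ on $L^\beta$ for $\beta\ge2$ \cite{Zyg}. Hence
\begin{equation}\label{riesz}
\int|u|^\beta\le(C\beta)^\beta k^{\beta-2}\int u^2 .
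\end{equation}

(a) Integrate $u^2\le\min(u^2,A^2)+u^4/A^2$, with $A$ a large multiple of $k$, and use \eqref{riesz} with $\beta=4$. This gives $\int u^2\le2A^2\int\min(1,u^2)$. Finally $\min(1,u^2)\le C\min(1,|h-1|^2)$.

(b) On $|z|=1-1/N$ the Poisson kernel is at most $2N$. Jensen's inequality and \eqref{riesz} with $\beta=\log x$ give
\[
|u(z)|\le\Big(2N\int|u|^\beta\Big)^{1/\beta}\le Ck\log x .
\]
Thus $|h-1|\le x^{Ck}|\log h|$ on that circle. Parseval's identity yields $\|h-1\|_N\le3x^{Ck}\|\log h\|$.
\end{proof}

\begin{lemma}\label{roots}
If $k\le\log N/\log\log N$ and $\|\log h\|\le N^{-1/3}$, then $r\ge0$ and $\lambda$ has at most $\lfloor r/2\rfloor$ resonant pairs.
\end{lemma}

\begin{proof}
Call a polynomial \emph{small} if its coefficients are at most $C^kN^{-1/3}$, and note that $C^k=N^{o(1)}$. On $|z|=1/2$ we have $|h-1|\le CN^{-1/3}$. By Cauchy's formula, $\Xi=ab_*-ba_*=(h-1)ba_*$ is small. Fix polynomials $\varphi,\psi$ with $\varphi a_*+\psi b_*=1$, and put $d=\varphi a+\psi b$. Then
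\[
db_*=b+\varphi\,\Xi,\qquad da_*=a-\psi\,\Xi .
\]
Solve the first identity for the coefficients of $d$, starting from the top degree, which is at most $k+C$. This shows that the part of $d$ of degree above $q-q_*$ is small. The second identity shows the same above $p-p_*$. Let $d'$ be the part of $d$ of degree at most $r$. Then $b-d'b_*$ is small. Since $b(0)=1$, we get $r\ge0$ and $d'(0)\ge1/2$.

The polynomial $Q(z)=z^q(d'b_*)(1/z)$ has degree $q$ and leading coefficient at least $1/2$. At least $q-r$ of its roots $\mu_i$ have modulus at most $\rho_0$. By Chebyshev's bound for monic polynomials, some $x\in[\rho_0,\rho_1]$ satisfies $\prod_i|x-|\mu_i||\ge((\rho_1-\rho_0)/4)^q$. Thus $|Q|\ge C^{-k}$ on $|z|=x$. By Rouch\'e's theorem, $z^qb(1/z)$ has at least $q-r$ roots in $|z|<x$. So at most $r$ of the $\lambda_i$ have modulus above $\rho_1$.
\end{proof}

\subsection{Proof of Proposition \ref{upper}}

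Let $N$ be a power of two, $N/2<n\le N$, $k\le\kappa\log N/\log\log N$ with $\kappa\le1$, and $R=\log^4N$. We discard events whose probabilities are summable over $N$ and $(p,q)$, as the Borel--Cantelli lemma allows. In particular we assume $\|\eps\|_N^2\le2N$.

\paragraph{Step 1: reduction to least squares.}
Reflecting roots in the circle and using continuity, we may restrict the supremum to $f=\sigma^2|b/a|^2$ with $a,b$ free of zeros in the closed disc. A Gaussian process with spectrum $f$ satisfies $a(z)X(z)=b(z)e(z)+y(z)$. Here $(e_t)_{t\ge0}$ is its innovation sequence, and $y$ is a centered Gaussian polynomial of degree less than $\max(p,q)$, determined by the past and independent of $e$. Conditioning on $y$ gives, for every data vector $X$,
\begin{equation}\label{mix}
e^{\ell_n(f)}=\E_y\Big[\sigma^{-n}\exp\Big(-\frac1{2\sigma^2}\Big\|\frac{aX-y}b\Big\|_n^2\Big)\Big].
\end{equation}
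The observed process satisfies $a_*X=b_*\eps+y_*$ in the same way. Hence $(aX-y)/b=\eps+\delta$, where
\[
\delta=g\eps-v,\qquad g=h-1\in V_\lambda,\qquad v=\frac{ya_*-ay_*}{ba_*}\in V_\lambda .
\]
Let $\Theta$ be the set of all pairs $\theta=(h-1,v)$, where $v$ now ranges over the whole of $V_\lambda$. Put
\[
\Lambda_n(\theta)=\tfrac12\|\eps\|_n^2-\tfrac12\|\eps+\delta\|_n^2=-\langle\eps,\delta\rangle_n-\tfrac12\|\delta\|_n^2,
\qquad\Lambda_n^*=\sup_\Theta\Lambda_n .
\]
The coefficients of $1/b_*$ decay exponentially, so Jensen's inequality in \eqref{mix} gives $\ell_n(f_*)\ge-\frac12\|\eps\|_n^2-O(1)$ almost surely. Let $s_n=\|\eps\|_n^2/n$. If $\Lambda_n^*\le x$ with $|x|\le n^{1/3}$, maximizing over $\sigma$ gives
\[
L_n(p,q)\le-\frac n2\log\Big(1-\frac{2x}{ns_n}\Big)+\frac n2(s_n-1-\log s_n)+O(1)\le x+C\log\log n,
\]
by the law of the iterated logarithm for $s_n$. It remains to bound $\Lambda_n^*$.

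\paragraph{Step 2: a fine net.}
On $|z|=1-1/N$ one has $|h|\le(2N)^k$, so $\|g\|_N\le N^{Ck}$. For given $h$ and $n$, the best $v$ is an orthogonal projection of $h\eps$, so $\|v\|_n\le\|h\eps\|_n$. By Lemma \ref{space}(b), we may therefore restrict to $|\theta|_N\le N^{Ck}$, where $\Lambda_n$ is $N^{Ck}$-Lipschitz. Lemma \ref{count} with $j=k$ provides a nonrandom set $\Net_1\subset\Theta$ such that
\[
\log|\Net_1|\le C\log^3N,\qquad\Lambda_n^*\le1+\max_{\Net_1}\Lambda_n .
\]

Consider any nonrandom pair $\theta=(g,v)$ with $g(0)=0$. Then $\delta_t$ depends only on $\eps_0,\dots,\eps_{t-1}$. Since $\E e^{x\eps_0}\le e^{Cx^2}$, the usual exponential supermartingale gives
\begin{equation}\label{selfn}
\Pb\big\{-\langle\eps,\delta\rangle_n>\tfrac14\|\delta\|_n^2+x\big\}\le e^{-cx}.
\end{equation}
Let $\sigma_i$ be the singular values of the matrix $G$ of Lemma \ref{circ}. Outside an event of probability $CNe^{-cR}$,
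\begin{gather}
-\langle\eps,\delta\rangle_n\le\tfrac14\|\delta\|_n^2+R,\qquad\max_{t<N}|(g\eps)_t|\le\sqrt R\,\|g\|_N,\label{good1}\\
\sum_i\min(1,\sigma_i^2)\le2\|\delta\|_n^2+3R.\label{good2}
\end{gather}
Indeed, \eqref{good1} follows from \eqref{selfn} and the sub-Gaussian tail bound. For \eqref{good2}, choose a contraction $Q$ such that $QG$ has singular values $\min(1,\sigma_i)$. Let $\Pi$ be the projection orthogonal to $Qv$, and $A=\Pi QG$. Then $\|A\|\le1$, $\|A\|_{HS}^2\ge\sum\min(1,\sigma_i^2)-1$ and $\|A\eps\|\le\|\delta\|_n$. Now use the inequality
\[
\Pb\big\{\big|\|A\eps\|-\|A\|_{HS}\big|>x\big\}\le2e^{-cx^2/\|A\|^2}
\]
of \cite[Theorem 2.1]{RV}, valid under \textbf{IA(1)} with unit variance.

By a union bound, we may assume \eqref{good1} and \eqref{good2} for all $n\le N$, all points of $\Net_1$, and all normalized differences $(\theta-\theta')/|\theta-\theta'|_N$ of such points. As $\delta$ is linear in $\theta$, \eqref{good1} implies, for $\theta,\theta'\in\Net_1$,
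\begin{equation}\label{lip}
|\Lambda_n(\theta)-\Lambda_n(\theta')|\le CR\,(1+|\theta|_N+|\theta'|_N)\,|\theta-\theta'|_N .
\end{equation}

\paragraph{Step 3: localization.}
Let $\theta\in\Net_1$ satisfy $\Lambda_n(\theta)\ge-R'$, where $R\le R'\le N^{1/4}$. By \eqref{good1}, $\|\delta\|_n^2\le8R'$. By \eqref{good2} and Lemma \ref{circ}, integrated over the level, $n\int\min(1,|g|^2)\le CR'$. Lemma \ref{log}(a) gives
\[
N\|\log h\|^2\le Ck^2R',
\]
so Lemma \ref{roots} applies. If $r<0$, no such $\theta$ exists. Then $\Lambda_n^*\le1-N^{1/4}$, which proves the second bound.

Let now $r\ge0$, $j=\lfloor r/2\rfloor$ and $R'=R$. Then $\theta\in\V_j$. Lemma \ref{log}(b) gives $\sqrt N\|g\|_N\le(\log N)^{Ck}$, and $\|v\|_n\le\|\delta\|_n+\sqrt{NR}\,\|g\|_N$. With Lemma \ref{space}(b) we obtain
\[
|\theta|_N\le w:=(\log N)^{C_1k}
\]
for a constant $C_1\ge4$ that does not depend on $\kappa$. Choose $\kappa$ so that $w\le N^{1/100}$. By Lemma \ref{count}, the nonrandom set $\{\theta\in\Net_1\cap\V_j:|\theta|_N\le w\}$ contains a $w^{-3}$-net $\Net_2$ with $|\Net_2|\le N^jw^{Ck}$. By \eqref{lip},
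\begin{equation}\label{net2}
\Lambda_n^*\le2+\max\big(0,\max_{\Net_2}\Lambda_n\big).
\end{equation}

\paragraph{Step 4: union bound over the classes.}
Let $\theta\in\Net_2$ and $t<N$. By \eqref{good1}, $|(g\eps)_t|\le w^2/\sqrt N$. Lemma \ref{space}, with part (a) applied to $v^\rho$, gives $|v_t|\le w^2/\sqrt{t+1}$. For $m=\lceil w^{12}\rceil$ we thus have $\sum_{m\le t<N}|\delta_t|^3\le C$.

Under \textbf{IA(1)}, $\log\E e^{x\eps_0}\le x^2/2+C|x|^3$ for all real $x$. Hence
\[
\exp\Big(\Lambda_n(\theta)-\Lambda_m(\theta)-C\sum_{m\le t<n}|\delta_t|^3\Big),\qquad n\ge m,
\]
is a positive supermartingale starting at $1$. It ever exceeds $w|\Net_2|$ with probability at most $(w|\Net_2|)^{-1}$. So, outside an event of probability $1/w$, for all $n\in(N/2,N]$,
\begin{equation}\label{late}
\max_{\Net_2}(\Lambda_n-\Lambda_m)\le j\log N+Ck\log w .
\end{equation}

The first $m$ observations remain. Outside an event of probability $e^{-cm}$, $\|\eps\|_m^2\le2m$. Since $\|g\eps\|_m\le w^2\sqrt{m/N}$, we then have
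\[
\Lambda_m(\theta)\le1+\langle\eps,v\rangle_m-\tfrac12\|v\|_m^2\qquad\text{on }\Net_2.
\]
Apply Lemma \ref{count} to the pairs $(0,v)$, with $m$ in place of $N$ and $k$ in place of $j$. The sequences $v$ have a $(1/m)$-net for $\|\cdot\|_m$ of size $w^{Ck}$. A union bound in \eqref{selfn} gives $\max_{\Net_2}\Lambda_m\le Ck\log w$, outside an event of probability $1/w$.

These probabilities are summable because $w\ge(\log N)^{4k}$. With \eqref{net2} and \eqref{late} we conclude that $\Lambda_n^*\le j\log n+Ck^2\log\log n$. \qed

\subsection{Proof of Proposition \ref{lower}}

Let $\Sigma_*=T_n(f_*)$. Its eigenvalues lie in $[\min f_*,\max f_*]$. Write $\ell_n(\Sigma)$ for the log-likelihood of a covariance matrix $\Sigma$, and $u_\omega=(e^{it\omega})_{0\le t<n}$.

Spectral atoms can be added to a fit as follows. Let $\chi\in\F_{m,m}$, and let $\sum_l\nu_l\delta_{\omega_l}$ be a symmetric positive measure with at most $D$ atoms. By the Fej\'er--Riesz theorem, for $0<s<1$ the function
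\[
f_*(\omega)\Big(\chi(\omega)+\sum_l\frac{\nu_l}{f_*(\omega_l)}\,\frac{1-s^2}{|1-se^{i(\omega-\omega_l)}|^2}\Big)
\]
belongs to $\F_{p_*+m+D,\,q_*+m+D}$. Letting $s\to1$ gives
\begin{equation}\label{atoms}
L_n(p_*+m+D,q_*+m+D)\ge\ell_n\Big(T_n(f_*\chi)+\sum_l\nu_lu_{\omega_l}u_{\omega_l}^*\Big)-\ell_n(\Sigma_*).
\end{equation}

\subsubsection{Part (i)}

Let $j=\lfloor r/2\rfloor$. Only the lower bound for $j\ge1$ needs proof. Put $e_\omega=u_\omega/\sqrt n$ and $e'_\omega=f_*(\omega)^{1/2}\Sigma_*^{-1/2}e_\omega$. The covariances decay exponentially, so $\|\Sigma_*e_\omega-f_*(\omega)e_\omega\|\le C/\sqrt n$. The spectral theorem then gives $\|e_\omega'-e_\omega\|\le C/\sqrt n$.

The vector $Z=\Sigma_*^{-1/2}X$ is standard Gaussian. At the frequencies $2\pi l/n\in(0,\pi)$, the variables $|e_\omega^*Z|^2$ are independent standard exponentials. With probability at least $1-n^{-2}$, at least $j$ of them exceed $\log n-2\log\log n$, and $|(e'_\omega-e_\omega)^*Z|\le n^{-1/3}$ at all these frequencies.

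Select $j$ such frequencies and their opposites. Use \eqref{atoms} with $\chi=1$, $m=0$, $D=2j$ and $\nu_l=f_*(\omega_l)\log n$. If $U$ has the $2j$ columns $e'_{\omega_l}$, the right-hand side equals
\[
\tfrac12(U^*Z)^*\big(U^*U+I/\log n\big)^{-1}U^*Z-\tfrac12\log\det\big(I+U^*U\log n\big).
\]
Since $U^*U=I+O(n^{-1/2})$, this is at least $j\log n-Cj\log\log n$. The Borel--Cantelli lemma concludes. \qed

\subsubsection{Part (ii)}

We first show that white noise is exactly a sum of fewer sinusoids than it has terms. The general link between singular structured covariance matrices and large likelihoods is classical \cite{FM}.

\begin{lemma}\label{sinus}
Let $\xi_1,\dots,\xi_M$ be independent standard Gaussian variables, $1\le d=O(M/\log^3M)$ and $D=M-d$. With probability tending to one as $M\to\infty$, there are points $z_1,\dots,z_D$ of the unit circle, stable under conjugation, and coefficients $|c_i|\le CM$, such that $\xi_t=\sum_ic_iz_i^t$ for $1\le t\le M$.
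\end{lemma}

\begin{proof}
Let $I_0=\lfloor D/(5d)\rfloor$, and let $\mathcal U$ be the union of the blocks $\{(2i-1)d,\dots,2id-1\}$ for $1\le i\le I_0$. We look for a real polynomial
\[
E(z)=1+z^D+\sum_{u\in\mathcal U}e_u(z^u+z^{D-u})
\]
such that $\sum_uE_u\xi_{t+u}=0$ for $1\le t\le d$. These equations read $Ae=-y$, with $A_{tu}=\xi_{t+u}+\xi_{t+D-u}$ and $y_t=\xi_t+\xi_{t+D}$. The vector $y$ and the $d\times d$ blocks $A_i$ of $A$ involve disjoint sets of variables, and $\E A_iA_i^\top=2d\,I$.

Each $A_i$ is a Hankel matrix plus a Toeplitz matrix. Their norms are at most the suprema of Gaussian trigonometric polynomials with fewer than $2d$ terms, so $\Pb\{\|A_i\|>x\sqrt d\}\le Cde^{-cx^2}$. For $B=Cd\log M$, the matrices $Y_i=A_iA_i^\top\mathbf 1\{\|A_i\|^2\le B\}$ therefore satisfy $\E Y_i\succeq dI$. The matrix Chernoff bound \cite{Tro} states that, for independent matrices $0\preceq Y_i\preceq BI$ of size $d$ with $\sum\E Y_i\succeq\mu I$, one has $\sum Y_i\succeq\mu I/2$ with probability at least $1-de^{-\mu/(8B)}$. Here $\mu=I_0d$ and $\mu/B\ge c\log^2M$. Hence $AA^\top\succeq cMI$ with probability tending to one. Take $e=-A^\top(AA^\top)^{-1}y$.

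We have $e^{-iD\omega/2}E(e^{i\omega})=2\cos(D\omega/2)+2F(\omega)$, where $F(\omega)=e^\top x_\omega$ and $x_\omega=(\cos((D/2-u)\omega))_{u\in\mathcal U}$. Each entry of $Ax_\omega$ is Gaussian with variance at most $M$. With probability tending to one, $\|Ax_\omega\|^2\le CdM\log M$ on a regular grid of $10D$ frequencies. Given such an $A$, the values of $F$ on the grid are centered Gaussian with variance
\[
2\|(AA^\top)^{-1}Ax_\omega\|^2\le Cd\log M/M\le C/\log^2M .
\]
They are thus all at most $1/8$ in modulus with probability tending to one. Bernstein's inequality $\sup|F'|\le(D/2)\sup|F|$ then gives $\sup|F|\le1/4$ and $\sup|F'|\le D/8$.

The function $\cos(D\omega/2)+F(\omega)$ changes sign between consecutive multiples of $2\pi/D$. So $E$ has $D$ simple roots $z_i$ on the circle, and the recurrence gives $\xi_t=\sum c_iz_i^t$ for $1\le t\le M$. At a root, $|\cos(D\omega/2)|\le1/4$, whence $|E'(z_i)|\ge D/2$. The polynomial $Q_i=E/(z-z_i)$ is bounded on the disc by $\sup|E'|\le3D$. Since $c_iz_iE'(z_i)=\sum_u(Q_i)_u\xi_{1+u}$, we obtain $|c_i|\le6\|\xi\|$.
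\end{proof}

Set $m=\lfloor W/\log^3W\rfloor$, $\tau=m/W$, $J=\lfloor\tau m\rfloor$, $\Delta=\lceil n/W\rceil$ and $\Omega=\pi/\Delta$. The assumptions on $W$ give
\[
W-1\le n/\Delta\le W,\qquad J/\log n\to\infty,\qquad mJ/(W\log n)\to\infty .
\]

\paragraph{Separating a band.}
Let $\phi$ be the indicator of $[-(1-\tau)\Omega,(1-\tau)\Omega]$, convolved $J$ times with the uniform probability on $[-\tau\Omega/J,\tau\Omega/J]$. Then $0\le\phi\le1$, $\phi=1$ for $|\omega|\le(1-2\tau)\Omega$, and $\phi=0$ for $|\omega|\ge\Omega$. Its Fourier coefficient of index $t$ is at most $\Delta^{-1}\min\{1,(m\Delta/(\pi|t|))^J\}$ in modulus. Write
\[
\Phi(\omega)=\phi(\omega)\,(b_*/a_*)(e^{i\omega})=\sum_t\gamma_te^{it\omega}.
\]
The coefficients of $b_*/a_*$ decay exponentially, so
\begin{equation}\label{tail}
\sum_{|t|\ge m\Delta}|\gamma_t|\le e^{-cJ}.
\end{equation}
Since $\Phi$ vanishes outside $(-\Omega,\Omega)$, Poisson summation gives, for $|\omega|\le\pi$,
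\begin{equation}\label{poisson}
\sum_{l\in\mathbb Z}\gamma_{t-l\Delta}\,e^{il\omega}=\Delta^{-1}\Phi(-\omega/\Delta)\,e^{it\omega/\Delta}.
\end{equation}
Let $(\xi_l)_{l\in\mathbb Z}$ be standard Gaussian white noise, and $X''_t=\sqrt\Delta\sum_l\xi_l\gamma_{t-l\Delta}$. By \eqref{poisson} and Parseval's identity, $X''$ is stationary with spectrum $f_*\phi^2$. Let $X'$ be an independent Gaussian process with spectrum $f_*(1-\phi^2)$. Only the law of $X$ matters, so we may take $X=X'+X''$.

Apply Lemma \ref{sinus} to the $M=W+2m$ variables $\xi_l$, $-m<l\le W+m$, with $d=12m$. Then $D=W-10m$. In the definition of $X''$, replace $\xi_l$ for all $l\in\mathbb Z$ by the resulting sum of sinusoids. For $0\le t<n$, this only alters terms with $|t-l\Delta|\ge m\Delta$. By \eqref{tail} and \eqref{poisson}, with probability tending to one,
\begin{equation}\label{repr}
X''=\sum_lc_l'u_{\omega_l}+\zeta,\qquad|c_l'|\le CM,\qquad\|\zeta\|^2\le e^{-cJ}.
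\end{equation}
There are at most $D$ frequencies $\omega_l$. They form a symmetric set, since a root $z_i=-1$ contributes nothing.

\paragraph{The fit.}
Define
\[
\chi(\omega)=\frac{\sin^{2m}(\omega/2)}{\sin^{2m}(\omega/2)+\sin^{2m}((1-3\tau)\Omega/2)} .
\]
Let $\eta=e^{-c_1J}$ with $c_1>0$ small. Then $\|\zeta\|^2\le\eta$, $\chi\le\eta$ for $|\omega|\le(1-4\tau)\Omega$, and $\chi\ge1-\eta$ for $|\omega|\ge(1-2\tau)\Omega$. In particular $\chi+\eta\ge1-\phi^2$. Since $\chi+2\eta\in\F_{m,m}$ and $m+D\le W$, inequality \eqref{atoms} bounds $L_n(p_*+W,q_*+W)$ from below by $\ell_n(\Sigma)-\ell_n(\Sigma_*)$, where
\[
\Sigma=T_n\big(f_*(\chi+2\eta)\big)+M^3\sum_lu_{\omega_l}u_{\omega_l}^* .
\]

\paragraph{The quadratic form.}
Let $\Sigma_1=T_n(f_*(1-\phi^2))$, so that $\Sigma\succeq\Sigma_1+\eta\Sigma_*+M^3\sum u_{\omega_l}u_{\omega_l}^*$. If $\Sigma\succeq\sum A_iA_i^*$ and $x=\sum A_iy_i$, then $x^*\Sigma^{-1}x\le\sum\|y_i\|^2$. Hence \eqref{repr} gives
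\[
X^\top\Sigma^{-1}X\le X'^\top\Sigma_1^{-1}X'+C .
\]
Take coordinates in which $\Sigma_*=I$ and $\Sigma_1$ is diagonal, with entries $1-\beta_i$. The difference $X'^\top\Sigma_1^{-1}X'-X^\top\Sigma_*^{-1}X$ is then a sum of independent centered terms with variances $4\beta_i$. Moreover $\sum\beta_i=\mathrm{tr}(\Sigma_*^{-1}T_n(f_*\phi^2))\le CW$. With probability tending to one, therefore,
\[
X^\top\Sigma^{-1}X\le X^\top\Sigma_*^{-1}X+W .
\]

\paragraph{The determinant.}
By Lemma \ref{circ} with $k=m+1$, the matrix $T_n(\chi+2\eta)$ has at least
\[
(1-4\tau)n/\Delta-2(m+1)\ge W-7m
\]
eigenvalues at most $3\eta$. The atoms add a matrix of rank at most $W-10m$. So at least $3m$ eigenvalues of $\Sigma_*^{-1}\Sigma$ are at most $C\eta$. All but $W$ of its eigenvalues are at most $1+2\eta$, and all are at most $n^C$. Hence
\[
\log\det(\Sigma_*^{-1}\Sigma)\le3m\log(C\eta)+2n\eta+CW\log n\le-c\,mJ .
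\]
The two estimates give $\ell_n(\Sigma)-\ell_n(\Sigma_*)\ge c\,mJ$, and $mJ\sim W^2/\log^9W$. \qed

\subsection{Proof of Proposition \ref{select}}

By Proposition \ref{upper}, almost surely $0\le L_n(p_*,q_*)\le C\log\log n$ eventually.

(i) If $r<0$, then eventually $L_n(p,q)\le-n^{1/5}<-\alpha_n(p_*+q_*)$, so $(p,q)$ is not selected. Let $r\ge0$ and $d=p+q-p_*-q_*\ge1$. Then $\lfloor r/2\rfloor\le d/4$, $k\le Cd$, and $k\log\log n=o(\log n)$ uniformly over the candidates. Thus, uniformly and for all large $n$,
\[
L_n(p,q)\le d\,\big(\tfrac14+o(1)\big)\log n<\alpha_nd .
\]

(ii) By Proposition \ref{lower}(i), almost surely
\[
L_n(p_*+2,q_*+2)-L_n(p_*,q_*)\sim\log n,
\]
which eventually exceeds $4\alpha_n$.

(iii) Take $W=\lfloor\frac12\log n\,(\log\log n)^{10}\rfloor$, so that $(p_*+W,q_*+W)$ is a candidate. By Proposition \ref{lower}(ii), with probability tending to one its gain over $(p_*,q_*)$ is at least $cW\log n\log\log n$. This exceeds the additional penalty $2W\alpha_n$. \qed

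\paragraph{Normalization in the proof of Proposition \ref{lower}(i).} The weights $f_*(\omega_l)\log n$ used there multiply the unit-norm projectors $e_{\omega_l}e_{\omega_l}^*$. In the notation of \eqref{atoms}, where the vectors $u_\omega=\sqrt n\,e_\omega$ appear, they should be read as $\nu_l=f_*(\omega_l)(\log n)/n$.

\end{document}
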